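\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{alem}[thm]{Lemma}
\newtheorem{aprop}[thm]{Proposition}
\newtheorem{arem}[thm]{Remark}
\newenvironment{adem}[1][]%
   {\par\medskip\noindent{\bf Proof#1. }}%
   {\hfill\mbox{\rule{2 true mm}{3 true mm}}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\Law}{\mathrm{Law}}

\title{On the long time behaviour of two stochastic vortices:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two Brownian point vortices in the plane with arbitrary vorticities. Fontbona and Jourdain proved that their rescaled positions converge to an explicit law, that the convergence is exponential in Wasserstein distances, and that the limit is not Gaussian when the vorticities differ. We give a short proof of this theorem. The difference of the positions is an Ornstein-Uhlenbeck process turned through an angle which depends only on the path of its modulus, so that its time reversal and its mixing follow from the symmetries of planar Brownian motion. A Gaussian limit is excluded by computing the drift of a single martingale. The proof needs no entropy assumption on the initial law, and convergence in the Wasserstein distance of order $\alpha$ needs only an initial moment of order $\alpha$.
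\end{abstract}

\section{Introduction}
This note concerns the system of two stochastic vortices
\begin{equation}\label{syst}
\begin{cases}
dX^1_t=\sqrt{2\nu}\,dW^1_t+a_2K(X^1_t-X^2_t)\,dt,\\
dX^2_t=\sqrt{2\nu}\,dW^2_t+a_1K(X^2_t-X^1_t)\,dt.
\end{cases}
\end{equation}
Here $\nu>0$ is the viscosity, $a_1,a_2\in\R$ are the vorticities and $K(x)=\frac{(-x_2,x_1)}{2\pi|x|^2}$ is the Biot-Savart kernel. The planar Brownian motions $W^1,W^2$ and the initial condition $X_0=(X^1_0,X^2_0)$ are independent, and we always assume that $X^1_0\neq X^2_0$ almost surely.

Gallay and Wayne \cite{GW} showed that the vorticity of a planar Navier-Stokes flow becomes Gaussian in self-similar variables. For the particles, these variables are $Z^k_t=e^{-t/2}X^k_{e^t-1}$, $k=1,2$. By It\^o's formula and the homogeneity of $K$,
\begin{equation}\label{resc}
\begin{cases}
dZ^1_t=\sqrt{2\nu}\,dB^1_t+a_2K(Z^1_t-Z^2_t)\,dt-\frac12Z^1_t\,dt,\\
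dZ^2_t=\sqrt{2\nu}\,dB^2_t+a_1K(Z^2_t-Z^1_t)\,dt-\frac12Z^2_t\,dt,
\end{cases}
\end{equation}
where the $B^k_t=\int_0^{e^t-1}(1+s)^{-1/2}dW^k_s$ are again independent Brownian motions. In Theorem 3.3 of \cite{FJ}, Fontbona and Jourdain identified the limit law of $(Z^1_t,Z^2_t)$, proved exponential convergence to it, and showed that it is not Gaussian if $a_1\neq a_2$.

Theirs is the only proof we know of. It obtains the mixing of $Z^1-Z^2$ from an entropy dissipation theorem and the logarithmic Sobolev inequality, and its time reversal from a general theorem on diffusions. Both steps require a regularization of $K$ and a passage to the limit. Moments are bounded by a comparison principle and iterated integrals. A Gaussian limit is ruled out through moment identities up to order four, which are justified by cutoffs, the case $a_1+a_2=0$ being treated separately.

We keep from \cite{FJ} the idea of coupling with a stationary process at time $t/2$ and then reversing time. All the steps listed above are replaced. Our starting point is that the drift $K$ only turns a point about the origin, at a speed which depends only on its modulus. This is a form of the classical skew-product decomposition of planar Brownian motion \cite[Chapter V]{RY}. The radial structure of the problem is well known: see Agullo and Verga \cite{AV} for exact results on the relative motion of two viscous vortices, and Wen and Thiffeault \cite{WT} for the winding of a Brownian particle around a vortex. We combine it with the mirror coupling of Brownian motions \cite{LR}. When the mirror passes through the origin, the two coupled paths have the same modulus, so that the singular drift turns them through the same angle and does not affect their meeting.

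The paper is organized as follows. In Section \ref{sec2}, we state the theorem and deduce it from four short lemmas on the difference of the two positions. These lemmas are proved in Section \ref{sec3}, which does not use the results of Section \ref{sec2}. We rely only on textbook facts about Brownian motion, It\^o calculus and couplings, and on no result of \cite{FJ}.

\subsection*{Notation}
\begin{itemize}
\item We identify $\R^2$ with $\C$, so that $K(z)=\frac{\ii z}{2\pi|z|^2}$. A bar never denotes complex conjugation. We set $\gamma={\cal N}_2(0,4\nu I_2)$.
\item We write $\|Y\|_p=(\E|Y|^p)^{1/p}$. For $\alpha\geq1$, the Wasserstein distance ${\cal W}_\alpha(\mu,\mu')$ is the infimum of $\|Y-Y'\|_\alpha$ over all couplings of $Y\sim\mu$ and $Y'\sim\mu'$.
\item We set $\dtv(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$. On a Polish space, this is the minimum of $\P(Y\neq Y')$ over the same couplings, and a minimizer is called a maximal coupling \cite{Lin}.
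\item Constants $C$ may change from line to line. They depend only on $\nu,a_1,a_2$ and on the exponent $\alpha$ or $p$ under consideration.
\end{itemize}

\section{Two particles with arbitrary vorticities}\label{sec2}
Let $a=a_1+a_2$ and $b=(a_2-a_1)/2$. The processes $B=(B^1-B^2)/\sqrt2$ and $B^\perp=(B^1+B^2)/\sqrt2$ are independent planar Brownian motions. For $c\in\R$, consider the equation
\begin{equation}\label{Ec}
d\zeta_t=2\sqrt\nu\,dB_t+cK(\zeta_t)\,dt-\tfrac12\zeta_t\,dt,
\end{equation}
with $\zeta_0\neq0$ independent of $B$. By Lemmas \ref{rep} and \ref{rev} below, it has a unique strong solution, which never vanishes, and $\gamma$ is an invariant law.

The difference $Z=Z^1-Z^2$ solves \eqref{Ec} with $c=a$. Since $K$ is odd, the midpoint $S=(Z^1+Z^2)/2$ is given by
\begin{equation}\label{mid}
S_t=e^{-\frac t2}S_0+\sqrt\nu\int_0^te^{\frac{s-t}2}dB^\perp_s+bJ_t,
\qquad J_t=\int_0^te^{-\frac s2}K(Z_{t-s})\,ds .
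\end{equation}
Let $\bar Z$ solve \eqref{Ec} with $c=-a$, starting from $\bar Z_0\sim\gamma$ independent of $(B^1,B^2)$, and put
$$\bar J=\int_0^\infty e^{-\frac s2}K(\bar Z_s)\,ds,\qquad
G=\int_0^\infty e^{-\frac s2}dB^\perp_s,\qquad \bar S=\sqrt\nu\,G+b\bar J.$$
The vector $\bar J$ is well defined and integrable since $K\in L^1(\gamma)$. The vector $G\sim{\cal N}_2(0,I_2)$ is independent of $\bar Z$. Finally, let
$$\varepsilon_t=\E\left[1\wedge\left((1+|Z_0|)e^{-\frac t4}\right)\right]\in[e^{-\frac t4},1].$$
By dominated convergence, $\varepsilon_t\to0$ as $t\to\infty$.

\begin{aprop}\label{coupl}
For each $t\geq0$, there is a coupling of $(X_0,Z)$ and $\bar Z$ such that
$$|Z_t-\bar Z_0|+|J_t-\bar J|\leq e^{-\frac t2}|Z_0|+\Delta_t,
\qquad\mbox{where }\ \|\Delta_t\|_\alpha\leq C\varepsilon_t^{1/(2\alpha)}\ \mbox{ for all }\alpha\geq1 .$$
\end{aprop}

This coupling gives both convergence statements of the main result.

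\begin{thm}\label{main}
As $t\to\infty$, the pair $(Z^1_t,Z^2_t)$ converges in law to
\begin{equation}\label{limit}
\frac{\bar Z_0}2(1,-1)+\int_0^\infty e^{-\frac s2}\left(\sqrt\nu\,dB^\perp_s+\frac{a_2-a_1}2K(\bar Z_s)\,ds\right)(1,1),
\end{equation}
that is, to $(\bar S+\bar Z_0/2,\ \bar S-\bar Z_0/2)$. Denote by $\mu_t$ the law of $(Z^1_t,Z^2_t)$ and by $\mu_\infty$ that of \eqref{limit}. For every $\alpha\geq1$ such that $\|X_0\|_\alpha<\infty$,
\begin{equation}\label{rate}
\forall t\geq0,\qquad{\cal W}_\alpha(\mu_t,\mu_\infty)\leq C\,(1+\|X_0\|_\alpha)\,e^{-\frac t{8\alpha}}.
\end{equation}
Moreover, $\mu_\infty$ is Gaussian if and only if $a_1=a_2$.
\end{thm}

\begin{arem}
This contains Theorem 3.3 of \cite{FJ}. That theorem assumes in addition that the law of $X^1_0-X^2_0$ has finite relative entropy with respect to $\gamma$ and, when $\alpha\geq2$, a finite moment of some order larger than $\alpha$. We do not claim that the rate in \eqref{rate} is optimal.
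\end{arem}

We first derive the theorem from the proposition.

\begin{adem}[ of Theorem \ref{main}]
{\it Convergence.} Take the coupling of Proposition \ref{coupl}, and $G\sim{\cal N}_2(0,I_2)$ independent of it. Since $B^\perp$ is independent of $(X_0,Z)$, by \eqref{mid} the pair $(Z_t,S_t)$ has the same law as $(Z_t,\tilde S_t)$, where
$$\tilde S_t=e^{-\frac t2}S_0+\sqrt{\nu(1-e^{-t})}\,G+bJ_t.$$
As $1-\sqrt{1-e^{-t}}\leq e^{-t}$, we have
$$|Z_t-\bar Z_0|+|\tilde S_t-\bar S|\leq C\left(e^{-\frac t2}|X_0|+e^{-t}|G|+\Delta_t\right).$$
The right-hand side tends to $0$ in probability. Since $(Z^1_t,Z^2_t)=(S_t+Z_t/2,\,S_t-Z_t/2)$, this proves the convergence in law. Taking $L^\alpha$ norms and using $\varepsilon_t\leq(1+\E|Z_0|)e^{-t/4}$ gives \eqref{rate}.

\smallskip\noindent
{\it Nature of the limit.} If $b=0$, then $(\bar Z_0,\bar S)=(\bar Z_0,\sqrt\nu\,G)$ is Gaussian. Suppose now that $b\neq0$ and that $(\bar Z_0,\bar S)$ is Gaussian. Then $\E[\bar S|\bar Z_0]=b\,\E[\bar J|\bar Z_0]$ is an affine function of $\bar Z_0$. Thus $\E[\bar J|\bar Z_0]=M\bar Z_0+v$ for some real $2\times2$ matrix $M$ and some $v\in\R^2$. Let $({\cal F}_t)$ be the filtration generated by $\bar Z_0$ and $B$. Since $\bar Z$ is a stationary Markov process,
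$$\E[\bar J|{\cal F}_t]=\int_0^te^{-\frac s2}K(\bar Z_s)\,ds+e^{-\frac t2}(M\bar Z_t+v).$$
The right-hand side is therefore a continuous martingale, and its drift must vanish. By \eqref{Ec} with $c=-a$, this drift is the continuous process
$$e^{-\frac t2}\left((I_2-aM)K(\bar Z_t)-M\bar Z_t-\frac v2\right).$$
Take $t=0$. Since $\gamma$ has full support, we get
$$\forall z\neq0,\qquad (I_2-aM)K(z)=Mz+\frac v2.$$
The left-hand side tends to $0$ as $|z|\to\infty$, so that $M=0$ and $v=0$. The identity then reads $K\equiv0$, which is absurd.
\end{adem}

\begin{adem}[ of Proposition \ref{coupl}]
Let $T=t/2$. By Lemma \ref{mix}, $\dtv(\Law(Z_T),\gamma)\leq C\varepsilon_t$. By the Markov property, the law of $(Z_{T+s})_{s\in[0,T]}$ is then within $C\varepsilon_t$, in total variation, of the law of the solution of \eqref{Ec} on $[0,T]$ with $c=a$ started from $\gamma$. Reversing time with Lemma \ref{rev}, we obtain
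$$\dtv\left(\Law\big((Z_{t-s})_{s\in[0,T]}\big),\ \Law\big((\bar Z_s)_{s\in[0,T]}\big)\right)\leq C\varepsilon_t.$$
Take a maximal coupling of these two paths, and extend it to $(X_0,Z)$ and $\bar Z$ by means of regular conditional distributions. Outside an event $E$ with $\P(E)\leq C\varepsilon_t$, we then have $Z_{t-s}=\bar Z_s$ for all $s\in[0,T]$. For $r\geq0$, set
$$D_r=|Z_r|-e^{-\frac r2}|Z_0|,\qquad H_r=\int_0^re^{\frac{s-r}2}|K(Z_s)|\,ds,\qquad
\bar H_r=\int_0^\infty e^{-\frac s2}|K(\bar Z_{r+s})|\,ds.$$
Outside $E$, $Z_t=\bar Z_0$ and the integrands defining $J_t$ and $\bar J$ agree on $[0,T]$, so that $|J_t-\bar J|\leq e^{-t/4}(H_T+\bar H_T)$. On $E$, we use the triangle inequality. The desired bound thus holds with
$$\Delta_t=e^{-\frac t4}(H_T+\bar H_T)+1_E\left(|D_t|+|\bar Z_0|+H_t+\bar H_0\right).$$
By Lemma \ref{mom} and the stationarity of $\bar Z$, the two expressions in parentheses are bounded in $L^{2\alpha}$, uniformly in $t$ and in the law of $X_0$. The Cauchy-Schwarz inequality gives
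$$\|\Delta_t\|_\alpha\leq C\left(e^{-\frac t4}+\P(E)^{1/(2\alpha)}\right)\leq C\varepsilon_t^{1/(2\alpha)}.$$
\end{adem}

\section{The difference of the two positions}\label{sec3}
This section deals with Equation \eqref{Ec}. For $c=0$, its solution is the Ornstein-Uhlenbeck process, which can be written
\begin{equation}\label{OU}
U_t=e^{-\frac t2}\left(U_0+2\sqrt\nu\,w_{e^t-1}\right)
\end{equation}
with $w$ a planar Brownian motion independent of $U_0$. If $U_0\neq0$, then $U$ never vanishes, because planar Brownian motion does not hit points. For a continuous path $u$ in $\C\setminus\{0\}$, define
$$A_t(u)=\frac1{2\pi}\int_0^t\frac{ds}{|u_s|^2},\qquad\Phi_c(u)_t=e^{\ii cA_t(u)}u_t.$$
Notice that $A(u)$ depends only on the path $|u|$.

\begin{alem}\label{rep}
Equation \eqref{Ec} has a unique strong solution $\zeta$ on $[0,\infty)$, and $\zeta=\Phi_c(U)$ for an Ornstein-Uhlenbeck process $U$ with $U_0=\zeta_0$.
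\end{alem}
\begin{adem}
The drift is locally Lipschitz on $\C\setminus\{0\}$. Hence there is a unique strong solution up to the limit $\sigma$ of its exit times from the annuli $\{1/n<|z|<n\}$. Let $\theta_t=cA_t(\zeta)$ for $t<\sigma$ and $\theta_t=0$ afterwards. By L\'evy's characterization, $\tilde B_t=\int_0^te^{-\ii\theta_s}dB_s$ is a planar Brownian motion. On $[0,\sigma)$ we have $cK(\zeta_t)\,dt=\ii\zeta_t\,d\theta_t$, and therefore
$$d(e^{-\ii\theta_t}\zeta_t)=2\sqrt\nu\,d\tilde B_t-\tfrac12e^{-\ii\theta_t}\zeta_t\,dt.$$
So $e^{-\ii\theta}\zeta$ coincides on $[0,\sigma)$ with the Ornstein-Uhlenbeck process $U$ driven by $\tilde B$ and started from $\zeta_0$. As $U$ neither vanishes nor explodes, $\sigma=\infty$. Finally $|\zeta|=|U|$, whence $\theta=cA(U)$.
\end{adem}

In particular, $\zeta$ is a Markov process. We denote its transition kernel by $P^c_t$.

\begin{alem}\label{rev}
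If $\rho$ is a rotation invariant law on $\C\setminus\{0\}$, then $\rho P^c_t=\rho P^0_t$. In particular, $\gamma P^c_t=\gamma$. Moreover, if $\zeta_0\sim\gamma$ and $T\geq0$, then $(\zeta_{T-s})_{s\in[0,T]}$ has the law of the solution of \eqref{Ec} on $[0,T]$ with $-c$ in place of $c$, started from $\gamma$.
\end{alem}
\begin{adem}
Let $V$ be a random path such that $e^{\ii\theta}V$ has the law of $V$ for each $\theta\in\R$, and let $\phi$ be a real measurable functional. Then
\begin{equation}\label{rot}
e^{\ii\phi(|V|)}V\mbox{ has the same law as }V.
\end{equation}
Indeed, for $F$ bounded and measurable,
$$\E F(e^{\ii\phi(|V|)}V)=\E\int_0^{2\pi}F(e^{\ii(\phi(|V|)+\theta)}V)\frac{d\theta}{2\pi}
=\E\int_0^{2\pi}F(e^{\ii\theta}V)\frac{d\theta}{2\pi}=\E F(V).$$
If $U_0\sim\rho$, the law of $U$ is rotation invariant by \eqref{OU}. So, for fixed $t$, \eqref{rot} shows that $\zeta_t=e^{\ii cA_t(U)}U_t$ has the law of $U_t$.

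If $U_0\sim\gamma$, then $U$ is a centered Gaussian process with covariance $4\nu e^{-|s-r|/2}I_2$. It is therefore stationary, and $V_s=U_{T-s}$ has the same law as $U$ on $[0,T]$. Since $A_{T-s}(U)=A_T(V)-A_s(V)$, we have
$$\zeta_{T-s}=e^{\ii cA_T(V)}e^{-\ii cA_s(V)}V_s=\Phi_{-c}\big(e^{\ii cA_T(V)}V\big)_s .$$
By \eqref{rot}, this process has the law of $\Phi_{-c}(U)$ on $[0,T]$, and Lemma \ref{rep} concludes.
\end{adem}

\begin{alem}\label{mix}
For any initial law and all $t\geq0$,
$$\dtv(\Law(\zeta_t),\gamma)\leq C\,\E\left[1\wedge\left((1+|\zeta_0|)e^{-\frac t2}\right)\right].$$
\end{alem}
\begin{adem}
Since $\dtv\leq1$, we may assume that $t\geq1$. Let $z\neq z'$ be nonzero and $Y=z+2\sqrt\nu\,w$, with $w$ a planar Brownian motion. Let $\tau$ be the first time that $Y$ hits the perpendicular bisector of $[z,z']$. Define $Y'$ as the mirror image of $Y$ in this line up to time $\tau$, and as $Y$ afterwards. By the reflection principle, $Y'$ has the law of $z'+2\sqrt\nu\,w$ and, with $N$ a standard normal variable,
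$$\P(\tau>e^t-1)=\P\left(2\sqrt{\nu(e^t-1)}\,|N|<\frac{|z-z'|}2\right)
\leq\frac{|z-z'|}{\sqrt{8\pi\nu(e^t-1)}}\leq C|z-z'|e^{-\frac t2}.$$
By \eqref{OU}, $U_s=e^{-s/2}Y_{e^s-1}$ and $U'_s=e^{-s/2}Y'_{e^s-1}$ are Ornstein-Uhlenbeck processes started from $z$ and $z'$, and $U_t=U'_t$ on $\{\tau\leq e^t-1\}$. If $|z|=|z'|$, the mirror passes through the origin. In that case $|U|=|U'|$ at all times, so that $\Phi_c(U)_t=\Phi_c(U')_t$ on the same event. We have shown that
\begin{equation}\label{mirror}
\dtv(\delta_zP^c_t,\delta_{z'}P^c_t)\leq C|z-z'|e^{-\frac t2}\qquad\mbox{if $c=0$ or $|z|=|z'|$.}
\end{equation}
Now let $\rho$ be the uniform law on the circle of radius $|z|$ centered at the origin. By Lemma \ref{rev}, $\rho P^c_t=\rho P^0_t$ and $\gamma=\gamma P^0_t$. Averaging each of the two cases of \eqref{mirror} over the starting points, we get
$$\dtv(\delta_zP^c_t,\gamma)\leq\dtv(\delta_zP^c_t,\rho P^c_t)+\dtv(\rho P^0_t,\gamma P^0_t)\leq C(1+|z|)e^{-\frac t2}.$$
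The left-hand side is also at most $1$. It remains to integrate in $z$ against the law of $\zeta_0$.
\end{adem}

\begin{alem}\label{mom}
Let $p\geq1$. For any initial law and all $t\geq0$,
$$\left\|\,|\zeta_t|-e^{-\frac t2}|\zeta_0|\,\right\|_p+\left\|\int_0^te^{\frac{s-t}2}|K(\zeta_s)|\,ds\right\|_p\leq C.$$
If $\zeta_0\sim\gamma$, then also $\left\|\int_0^\infty e^{-\frac s2}|K(\zeta_s)|\,ds\right\|_p\leq C$.
\end{alem}
\begin{adem}
By Lemma \ref{rep}, $\big||\zeta_t|-e^{-t/2}|\zeta_0|\big|\leq|U_t-e^{-t/2}U_0|$, and $U_t-e^{-t/2}U_0$ has the law ${\cal N}_2(0,4\nu(1-e^{-t})I_2)$. This bounds the first term. Next, $z\cdot K(z)=0$ and $\Delta|z|=1/|z|=2\pi|K(z)|$, so It\^o's formula gives
$$4\pi\nu\int_0^te^{\frac{s-t}2}|K(\zeta_s)|\,ds=|\zeta_t|-e^{-\frac t2}|\zeta_0|-2\sqrt\nu\int_0^te^{\frac{s-t}2}d\beta_s,$$
where $\beta_t=\int_0^t|\zeta_s|^{-1}\zeta_s\cdot dB_s$ is a real Brownian motion. The stochastic integral is a centered Gaussian variable with variance at most $1$, which bounds the second term. If $\zeta_0\sim\gamma$, we apply this bound to $(\zeta_{t-s})_{s\in[0,t]}$, as Lemma \ref{rev} allows. It becomes $\|\int_0^te^{-s/2}|K(\zeta_s)|\,ds\|_p\leq C$, and we let $t\to\infty$ by monotone convergence.
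\end{adem}

\end{document}
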